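\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\KK}{{\mathcal{K}}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\Cu}{Cu}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{pgr}[lma]{}

\title{Semiprime ideals in C*-algebras and the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05. Secondary 16N60, 19K14.}

\begin{document}

\begin{abstract}
We classify the semiprime ideals of an arbitrary \ca{} by its scaled Cuntz semigroup.
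An element $y$ lies in the semiprime ideal generated by $x$ if and only if, for some $N$ and all small $t>0$, the Cuntz class of $(|y|-t)_+$ is dominated by $N$ times that of $(|x|-t^N)_+$.
This strengthens the characterization of semiprime ideals by Gardella, Kitamura and Thiel, and it is part of a Calkin correspondence that holds in every \ca.

We determine exactly when the Cuntz semigroup can be replaced by quasitraces.
As applications, we show that maximal ideals in stable \ca{s} are closed, and we study unions of chains of prime ideals.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

Calkin \cite{Cal41} classified the ideals of $\mathcal{B}(\ell^2)$ by the decay of singular values, and Morris--Salinas \cite{MorSal73} described the semiprime ones.
In this paper, we classify the semiprime ideals of every \ca.
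Throughout, an \emph{ideal} is an additive subgroup that is invariant under left and right multiplication; it need not be norm-closed.
An ideal $I$ is \emph{semiprime} if $J^2\subseteq I$ implies $J\subseteq I$ for every ideal $J$.
The smallest semiprime ideal containing $I$ is denoted by $\sqrt{I}$.
It is the intersection of the prime ideals containing $I$; see \cite[Section~10]{Lam01}.

The main theorem of Gardella--Kitamura--Thiel \cite[Theorem~A]{GKT23} says that an ideal in a \ca{} is semiprime if and only if it is idempotent, if and only if it is closed under square roots of positive elements.
It does not say which semiprime ideals a given \ca{} has, or when the semiprime ideal generated by one element contains another.
We answer both questions in terms of the Cuntz semigroup $\Cu(A)$.

The Cuntz class of an element is too coarse for this purpose, since all compact operators of infinite rank have the same class.
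We use instead the \emph{distribution function}
\[
\delta_x\colon(0,\infty)\to\Cu(A),\qquad \delta_x(t):=\big[(|x|-t)_+\big].
\]
For a compact operator, this counts the singular values above $t$.
In Definition~\ref{dfn:Profile}, we introduce abstract versions of these functions, called \emph{profiles}.
A \emph{characteristic set} is a set of profiles that is closed under sums and under domination up to constants.
It is \emph{radical} if it is also closed under the substitution $t\mapsto t^2$.
These notions refer only to $\Cu(A)$ and its \emph{scale}, the set of classes that lie below the class of some element of~$A$.

Our main result is the following.

\begin{thmIntro}(See Theorems~\ref{prp:Nullstellensatz} and~\ref{prp:CharSemiprime}).
\label{MainThm}
Let $I$ be an ideal in a \ca{}~$A$.
An element $y\in A$ belongs to $\sqrt{I}$ if and only if there are $x\in I$ and $N\geq 1$ such that
\begin{equation}\label{eq:Main}
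\delta_y(t)\leq N\delta_x(t^N)\quad\text{for all sufficiently small $t>0$}.
\end{equation}
Further, the following are equivalent:
\begin{enumerate}
\item $I$ is semiprime.
\item $I$ is idempotent.
\item $I$ is closed under square roots of positive elements.
\item $I$ contains every $y$ that satisfies \eqref{eq:Main} for some $x\in I$ and some $N$.
\item $I=\{x\in A:\delta_x\in S\}$ for a radical characteristic set $S$.
\end{enumerate}
The set $S$ in~(5) is unique, and $I\mapsto S$ is an isomorphism from the lattice of semiprime ideals onto the lattice of radical characteristic sets.
\end{thmIntro}

The equivalence of (1)--(3) is the theorem of \cite{GKT23}, of which we give a new proof.
Condition~(3) is the special case $y=x^{1/2}$ of~(4).
The point of~(4) is that it applies to elements between which no algebraic relation is given.

\begin{corIntro}(See Corollary~\ref{prp:Spectrum}).
If two \ca{s} have isomorphic scaled Cuntz semigroups, then their spaces of not necessarily closed prime ideals are homeomorphic.
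\end{corIntro}

The closest earlier work is that of Liu--Ma \cite{LiuMa26}, who study the numerical functions $t\mapsto d_\tau((|x|-t)_+)$ for quasitraces $\tau$.
They obtain a sufficient condition for certain diagonal elements to lie in a semiprime ideal \cite[Theorem~4.6]{LiuMa26}.
It requires an approximate unit of projections, a finite radius of comparison, and closedness of a face of quasitraces.
The criterion in Theorem~\ref{MainThm} is necessary and sufficient, and it makes no assumption on the algebra or the elements.
In a different direction, ideals of general rings are parametrized in \cite{AABPV24} by semigroups built from a purely algebraic version of Cuntz comparison.

\medskip

Theorem~\ref{MainThm} is part of a correspondence for a larger class of ideals.
Following \cite{GKT23}, an ideal $I$ is \emph{Dixmier} if it is the linear span of its positive part $I_+$, if $I_+$ is hereditary, and if $x^*x\in I$ implies $xx^*\in I$.

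\begin{thmIntro}(See Theorem~\ref{prp:Calkin}).
The Dixmier ideals of a \ca{} are in natural bijection with its characteristic sets.
\end{thmIntro}

For arbitrary ideals, distribution functions decide membership up to the difference between `$O$' and `$o$', and this gap cannot be removed; see Theorem~\ref{prp:Membership} and Remark~\ref{rmk:Gap}.

It is natural to hope that quasitraces suffice in Theorem~\ref{MainThm}, as they do for compact operators.
This fails already for a separable \ca{} of type~I; see Example~\ref{exa:Bundles}.
We identify the precise obstruction, in terms of a weak comparison property that is implied by $\mathcal{Z}$-stability and by finite nuclear dimension.

\begin{thmIntro}(See Theorem~\ref{prp:Tracial}).
All semiprime ideals of a \ca{} are determined by quasitraces if and only if the algebra has coarse comparison.
\end{thmIntro}

We give two applications.
Ozawa asked whether maximal ideals in \ca{s} are closed.
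Liu--Ma found a simple AF counterexample \cite[Theorem~7.8]{LiuMa26} and gave a positive answer for several classes.
These include the simple, stable, stably finite algebras with an approximate unit of projections and finite radius of comparison \cite[Corollary~1.3]{LiuMa26}.
We show that stability alone is enough.

\begin{thmIntro}(See Theorem~\ref{prp:Maximal}).
Every maximal ideal in a stable \ca{} is closed.
\end{thmIntro}

The second application concerns the question in \cite[Remarks~5.13]{GKT23} whether the union of an ascending chain of prime ideals is prime.
This fails for an uncountable chain in an AF-algebra (Example~\ref{exa:Chain}), but it holds for sequences in \ca{s} of stable rank one (Proposition~\ref{prp:Sequences}).
We do not settle the case of sequences in general \ca{s}.

\medskip

The paper is organized as follows.
In Section~\ref{sec:Distribution}, we convert an inequality between distribution functions into an exact operator inequality.
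We establish the Calkin correspondence in Section~\ref{sec:Calkin} and prove Theorem~\ref{MainThm} in Section~\ref{sec:Semiprime}.
Section~\ref{sec:Traces} treats quasitraces, and Section~\ref{sec:Applications} contains the applications.

\subsection*{Conventions}

We write $\widetilde{A}$ for the minimal unitization of $A$ and regard $M_n(A)$ as a corner of $A\otimes\KK$.
Spectral projections and polar decompositions are taken in the bidual.
If $x=v|x|$ and $\psi$ is continuous with $\psi(0)=0$, then $v\psi(|x|)\in A$.
The letters $k,l,m,n,M,N$ denote natural numbers.

%==========================================================================================
\section{Comparison of distribution functions}
\label{sec:Distribution}

In this section, we collect the basic estimates for distribution functions and prove the comparison theorem on which the paper rests; see Theorem~\ref{prp:Comparison}.

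\begin{pgr}
\label{pgr:Cu}
We recall standard facts about the Cuntz semigroup; see \cite{GarPer22}.
For positive $h,k$ in a \ca{} $B$, one writes $h\precsim k$ if $r_n^*kr_n\to h$ for some $r_n\in B$.
In this case, for each $\varepsilon>0$ there is $r\in B$ with $(h-\varepsilon)_+=r^*kr$; see \cite[Proposition~2.4]{Ror92}.
For elements of a hereditary subalgebra, the relation may be computed in that subalgebra.

The ordered monoid $\Cu(A)$ consists of the classes $[a]$ for $a\in(A\otimes\KK)_+$.
Its way-below relation $\ll$ is additive.
We have $[a]=\sup_{t>0}[(a-t)_+]$, and $[(a-t)_+]\ll[(a-s)_+]$ for $0\leq s<t$.

For arbitrary $x\in A\otimes\KK$, we set $[x]:=[x^*x]$.
Then
\[
[x^*]=[x],\quad [x+y]\leq[x]+[y],\andSep [uxv]\leq[x]
\]
for multipliers $u,v$.
We define $\delta_x(t):=[(|x|-t)_+]$ for $t\geq0$.
Clearly $\delta_x=\delta_{|x|}$ and $\delta_{x\oplus y}=\delta_x+\delta_y$.
If $a$ is positive and $F$ is an increasing homeomorphism of $[0,\infty)$, then $\delta_{F(a)}(F(t))=\delta_a(t)$.
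\end{pgr}

The next estimates are modelled on those for singular values.
Most of them appear in a similar form in \cite[Section~3]{LiuMa26}.

\begin{lma}
\label{prp:Estimates}
Let $x,y\in A\otimes\KK$ and $s,t\geq 0$.
Then $\delta_x(t)$ is the least element of $\{[z]:\|x-z\|\leq t\}$.
Further:
\begin{enumerate}
\item $\delta_{x^*}=\delta_x$, and $\delta_{uxv}(Ct)\leq\delta_x(t)$ for multipliers $u,v$ with $\|u\|\|v\|\leq C$.
\item $\delta_{x+y}(s+t)\leq\delta_x(s)+\delta_y(t)$ and $\delta_{xy}(st)\leq\delta_x(s)+\delta_y(t)$.
\item If $0\leq x\leq y$, then $\delta_x\leq\delta_y$.
\end{enumerate}
\end{lma}
\begin{proof}
Write $x=v|x|$ and set $x_t:=v(|x|-t)_+$.
Then $\|x-x_t\|\leq t$ and $[x_t]=\delta_x(t)$.
Now let $\|x-z\|\leq t<r$, and set $e:=(|x|-r)_+$.
In a faithful representation, every vector $\xi$ satisfies
\[
\|ze\xi\|\geq\|xe\xi\|-t\|e\xi\|\geq(r-t)\|e\xi\|.
\]
Thus $(r-t)^2e^2\leq ez^*ze$, and so $\delta_x(r)\leq[z]$.
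Taking the supremum over $r>t$ proves the first statement.

This implies~(1) and the first part of~(2).
For the second part, use that
\[
xy-\big(x_sy+(x-x_s)y_t\big)=(x-x_s)(y-y_t)
\]
has norm at most $st$.
For~(3), with $r>t$ and $e$ as above, we have $re^2\leq exe\leq te^2+e(y-t)_+e$.
Hence $\delta_x(r)\leq\delta_y(t)$ for all $r>t$.
\end{proof}

\begin{lma}
\label{prp:Contraction}
Let $B$ be a \ca, let $h,k\in B_+$ satisfy $h\precsim k$, and let $\varepsilon>0$.
Set $p:=\chi_{(\varepsilon,\infty)}(h)$ and $q:=\chi_{(0,\infty)}(k)$.
Then there is a contraction $w\in B$ with $w^*wp=p$ and $qw=w$.
\end{lma}
\begin{proof}
Choose $r$ with $(h-\frac{\varepsilon}{2})_+=r^*kr$.
Then $w:=k^{1/2}r\varphi(h)$ has the desired properties, where $\varphi(s):=\max\{s-\frac{\varepsilon}{2},\frac{\varepsilon}{2}\}^{-1/2}$.
\end{proof}

\begin{pgr}
For a contraction $w\in B$, we consider the Halmos dilation \cite{Hal50}
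\[
U(w):=\begin{pmatrix} w & -(1-ww^*)^{1/2}\\ (1-w^*w)^{1/2} & w^*\end{pmatrix},
\]
which is a unitary in $M_2(\widetilde{B})$.
Two properties are immediate from the formula:
\begin{enumerate}
\item[(H1)] If $\xi\in B^{**}$ satisfies $w^*w\xi=\xi$, then $U(w)\binom{\xi}{0}=\binom{w\xi}{0}$.
\item[(H2)] If $q\in B^{**}$ is a projection with $qwq=w$, then $U(w)$ commutes with $q\oplus q$.
\end{enumerate}
\end{pgr}

An inequality $\delta_a\leq\delta_b$ provides an embedding at each spectral level, but these embeddings are unrelated.
In \cite{CiuEll08,RobSan10}, cancellation assumptions are used to pass from distribution functions to approximate unitary equivalence.
In \cite[Theorem~4.6]{LiuMa26}, projections are packed using comparison, and the resulting series is estimated much as in Step~3 below.
We avoid such assumptions by using a second copy of $b$, which gives room to rotate each embedding onto the previous one.

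\begin{thm}
\label{prp:Comparison}
Let $A$ be a \ca, let $a\in A_+$ and $b\in M_N(A)_+$ satisfy $\delta_a\leq\delta_b$, and let $\gamma>1$.
Then there is a column $z\in M_{2N,1}(A)$ such that
\[
z^*z=a,\andSep zz^*\leq\gamma(b\oplus b).
\]
\end{thm}
\begin{proof}
Set $B:=M_N(A)$ and identify $a$ with $a\oplus0\in B$.
It suffices to find $z\in M_{2,1}(B)$ with the stated properties, since then only the first column of $z$ over~$A$ can be nonzero.
Fix $t_0>\|a\|$, and set
\[
t_n:=\gamma^{-n/2}t_0,\quad p_n:=\chi_{(t_n,\infty)}(a),\andSep q_n:=\chi_{(t_n,\infty)}(b).
\]

\textbf{Step~1:} \emph{We construct contractions $X_n\in M_{2,1}(B)$ for $n\geq1$ such that}
\[
X_n^*X_np_n=p_n,\quad (q_{n+1}\oplus q_{n+1})X_n=X_n,\andSep X_mp_n=X_np_n\ \text{ for }m\geq n.
\]
We have $(a-t_{n+1})_+\precsim(b-t_{n+1})_+$.
Lemma~\ref{prp:Contraction} gives a contraction $x_n\in B$ with $x_n^*x_np_n=p_n$ and $q_{n+1}x_n=x_n$.
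Set $w_n:=x_nx_{n+1}^*$ and
\[
X_n:=U(w_1)\cdots U(w_{n-1})\binom{x_n}{0}.
\]
The first property is clear.
For $j\leq n-1$, we have $q_{n+1}w_jq_{n+1}=w_j$, so the second follows from~(H2).
Since $p_n\leq p_{n+1}$, we have
\[
w_nx_{n+1}p_n=x_np_n,\andSep w_n^*w_nx_{n+1}p_n=x_{n+1}p_n.
\]
Thus~(H1) gives $X_{n+1}p_n=X_np_n$, and the third property follows by induction.

\medskip

\textbf{Step~2:} \emph{We define $z$.}
For $m\geq n$, we have
\[
\big\|(X_m-X_n)a^{1/2}\big\|=\big\|(X_m-X_n)(1-p_n)a^{1/2}\big\|\leq2t_n^{1/2}.
\]
Hence $z:=\lim_nX_na^{1/2}$ exists in $M_{2,1}(B)$.
Since $X_n^*X_np_n=p_n$, we get $z^*z=a$.

\medskip

\textbf{Step~3:} \emph{We estimate $zz^*$.}
Functional calculus gives $a\leq t_m+\sum_{n=1}^m(t_{n-1}-t_n)p_n$.
For $n\leq m$, Step~1 gives $X_mp_nX_m^*=X_np_nX_n^*\leq q_{n+1}\oplus q_{n+1}$.
Using that $t_{n-1}-t_n=\gamma(t_{n+1}-t_{n+2})$, we obtain
\[
X_maX_m^*\leq t_m+\gamma\sum_{n=1}^m(t_{n+1}-t_{n+2})(q_{n+1}\oplus q_{n+1})\leq t_m+\gamma(b\oplus b).
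\]
Letting $m\to\infty$ finishes the proof.
\end{proof}

\begin{rmk}
Both constants in Theorem~\ref{prp:Comparison} are optimal.
One cannot take $\gamma=1$, as is shown by $a=1$ and $b=\operatorname{diag}(1-\frac1n)$ in $\mathcal{B}(\ell^2)$: here $\delta_a=\delta_b$, but $b\oplus b$ dominates no nonzero projection.

One copy of $b$ does not suffice for any $\gamma$; compare \cite[Example~5.6]{RobTik11}.
The mapping telescope $X$ of the degree two map of the circle carries a nontrivial line bundle that is trivial on compact sets.
Let $q\in M_2(C_b(X))$ represent this bundle, let $p$ be a constant projection of rank one, and let $f\in C_0(X)$ be strictly positive.
Then $a=fp$ and $b=fq$ have the same distribution function.
An element $z$ with $z^*z=a$ and $zz^*\leq\gamma b$ would trivialize the bundle.
\end{rmk}

%==========================================================================================
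\section{The Calkin correspondence}
\label{sec:Calkin}

In this section, we determine which functions arise as distribution functions, up to constants, and we classify Dixmier ideals; see Theorem~\ref{prp:Calkin}.
We then prove a membership criterion for arbitrary ideals; see Theorem~\ref{prp:Membership}.

\begin{dfn}
\label{dfn:Profile}
The \emph{scale} of $A$ is $\Sigma_A:=\{s\in\Cu(A):s\leq[c]\text{ for some }c\in A_+\}$.
A \emph{profile} is a decreasing function $f\colon(0,\infty)\to\Cu(A)$ such that:
\begin{itemize}
\item $f(t)\ll f(t/2)$ for all $t$, and $f(t)=0$ for large $t$;
\item there is $N$ such that for every $t$ we have $f(t)\leq Ns$ for some $s\in\Sigma_A$.
\end{itemize}
Given profiles $f$ and $g$:
\begin{itemize}
\item We write $f\preccurlyeq g$ if there is $N$ with $f(t)\leq Ng(t/N)$ for all small $t$.
\item We write $f\sqsubseteq g$ if there is $N$ with $f(t)\leq Ng(t^N)$ for all small $t$.
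\item We write $f=o(g)$ if there is $N$ such that, for each $\varepsilon>0$, we have $f(\varepsilon t)\leq Ng(t)$ for all small $t$.
\end{itemize}
A \emph{characteristic set} is a nonempty set $S$ of profiles that is closed under addition and such that $f\preccurlyeq g\in S$ implies $f\in S$.
It is \emph{radical} if it contains $t\mapsto f(t^2)$ whenever it contains $f$.
\end{dfn}

The function $\delta_x$ is a profile for every $x\in A$, and sums of profiles are profiles.
The relations $\preccurlyeq$ and $\sqsubseteq$ are additive pre-orders, and the first implies the second.
Since profiles are decreasing and vanish for large $t$, the inequality defining $f\preccurlyeq g$ holds for all $t>0$ after increasing $N$.

Given $s_1\ll s_2\ll\ldots$ in $\Cu(A)$, the associated \emph{step function} takes the value $s_n$ on $[2^{-n},2^{-n+1})$ and vanishes on $[1,\infty)$.
It satisfies the first condition for a profile.

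The next result is related to the existence theorems in \cite{CiuEll08,RobSan10}.

\begin{prp}
\label{prp:Realization}
For every profile $f$, there is $a\in A_+$ with $\delta_a\preccurlyeq f\preccurlyeq\delta_a$.
\end{prp}
\begin{proof}
Set $s_n:=f(2^{-n})$, and let $B:=M_N(A)$ with $N$ as in the definition of a profile.
Fix $n\geq1$.
Write $s_n=[g]$, and choose $\varepsilon>0$ with $s_{n-1}\ll[(g-\varepsilon)_+]$.
There is $d\in B_+$ with $g\precsim d$, and so $(g-\varepsilon)_+=r^*dr$ for some $r\in A\otimes\KK$.
Then $h_n:=d^{1/2}rr^*d^{1/2}$ lies in $B$ and satisfies $s_{n-1}\ll[h_n]\leq s_n$.
After multiplying $h_n$ by a large scalar, we have
\[
s_{n-1}\leq[(h_n-2)_+],\andSep [h_n]\leq s_n.
\]

Set $p_n:=\chi_{(1,\infty)}(h_n)$.
Since $h_n\precsim(h_{n+1}-1)_+$, Lemma~\ref{prp:Contraction} gives a contraction $w_n\in B$ with $w_n^*w_np_n=p_n$ and $p_{n+1}w_n=w_n$.
By~(H1),
\[
U(w_n)(p_n\oplus0)U(w_n)^*=w_np_nw_n^*\oplus0\leq p_{n+1}\oplus0.
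\]
Set $V_n:=U(w_1)^*\cdots U(w_{n-1})^*$ and $\psi(s):=\min\{1,(s-1)_+\}$, and define
\[
c_n:=V_n\big(\psi(h_n)\oplus0\big)V_n^*,\andSep c:=\sum_{n\geq1}2^{-n}c_n\in M_2(B).
\]
The support projections $V_n(p_n\oplus0)V_n^*$ of the $c_n$ increase.
Hence $c_1,\ldots,c_n$ lie in the hereditary subalgebra generated by $c_n$.
Lemma~\ref{prp:Estimates} gives
\[
\delta_c(2^{-n})\leq\Big[\sum_{j\leq n}2^{-j}c_j\Big]\leq[c_n]\leq s_n,\andSep
\delta_c(2^{-n-1})\geq\delta_{c_n}(\tfrac12)\geq s_{n-1}.
\]
Thus $\delta_c(t)\leq f(t/2)$ and $f(t)\leq\delta_c(t/8)$ for $t<1$.

Let $a\in A_+$ be the sum of the diagonal entries $c_{ii}$ of $c\in M_{2N}(A)$.
We have $\delta_{c_{ii}}\leq\delta_c$, whence $\delta_a(2Nt)\leq2N\delta_c(t)$.
Conversely, $c\leq2N\operatorname{diag}(c_{ii})\leq2Na\otimes1_{2N}$, whence $\delta_c(2Nt)\leq2N\delta_a(t)$.
\end{proof}

\begin{thm}
\label{prp:Calkin}
Let $A$ be a \ca.
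The assignments
\[
S\mapsto I_S:=\{x\in A:\delta_x\in S\},\andSep
I\mapsto S_I:=\{f:f\preccurlyeq\delta_b\text{ for some }b\in I_+\}
\]
are mutually inverse, order-preserving bijections between characteristic sets and Dixmier ideals.
\end{thm}
\begin{proof}
Let $S$ be a characteristic set.
By Lemma~\ref{prp:Estimates}, the set $I_S$ is a self-adjoint subspace and an ideal, and its positive part is hereditary.
If $x\in I_S$ is self-adjoint, then $x_\pm\leq|x|\in I_S$, so $I_S$ is spanned by positive elements.
Further, $\delta_{x^*x}(t^2)=\delta_x(t)=\delta_{xx^*}(t^2)$ for all $x\in A$.
Thus $I_S$ is Dixmier.
Proposition~\ref{prp:Realization} shows that $S_{I_S}=S$.

Let $I$ be a Dixmier ideal.
Since $\delta_b+\delta_{b'}\leq2\delta_{b+b'}$ for $b,b'\in I_+$, the set $S_I$ is characteristic.
Both $I$ and $I_{S_I}$ are spanned by positive elements, so it suffices to compare their positive parts.
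One inclusion is clear.

For the other, let $a\in A_+$ and $b\in I_+$ satisfy $\delta_a(t)\leq N\delta_b(t/N)$ for all $t$.
The right hand side is the distribution function of $Nb\otimes1_N$.
Theorem~\ref{prp:Comparison} with $\gamma=2$ gives $z_1,\ldots,z_{2N}\in A$ such that
\[
a=\sum_jz_j^*z_j,\andSep z_jz_j^*\leq2Nb\ \text{ for each }j.
\]
Since $I$ is Dixmier, we get $z_jz_j^*\in I$, then $z_j^*z_j\in I$, and finally $a\in I$.
\end{proof}

\begin{thm}
\label{prp:Membership}
Let $x_1,\ldots,x_k,y\in A$, let $I$ be the ideal generated by $x_1,\ldots,x_k$, and set $g:=\delta_{x_1}+\ldots+\delta_{x_k}$.
Then
\[
\delta_y=o(g)\quad\Longrightarrow\quad y\in I\quad\Longrightarrow\quad\delta_y\preccurlyeq g.
\]
\end{thm}
\begin{proof}
Every element of $I$ is a finite sum of terms $ux_iv$ with $u,v\in\widetilde{A}$.
So the second implication follows from Lemma~\ref{prp:Estimates}.

Assume that $\delta_y=o(g)$ with constant $N$.
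Let $X$ be the diagonal matrix in which each $x_i$ occurs $N$ times, so that $\delta_X=Ng$.
Choose $t_1>t_2>\ldots$ tending to zero such that $\delta_y(t/m)\leq\delta_X(t)$ for $t\leq t_m$.
Choose an increasing homeomorphism $\varphi$ of $[0,\infty)$ with $t_1\varphi(t_1)\geq\|y\|$ and $\varphi(t_{m+1})\geq1/m$ for all $m$, and set $F(t):=t\varphi(t)$.
Then $\delta_y(F(t))\leq\delta_X(t)$ for all $t>0$, that is, $\delta_{|y|}\leq\delta_{F(|X|)}$.

Write $X\oplus X=Vb$ and $y=v|y|$ for the polar decompositions.
Theorem~\ref{prp:Comparison} gives a column $z$ over $A$ with $z^*z=|y|$ and $zz^*\leq2F(b)$.
Since $z$ is a limit of columns $z\psi(|y|)$ with $\psi(0)=0$, the column $\tilde z:=zv^*$ also has entries in $A$.
It satisfies
\[
\tilde z\tilde z^*=zz^*,\andSep \tilde z^*z=y.
\]

There is a column $w$ over $A^{**}$ with $z=F(b)^{1/2}w$.
The element $\varphi(b)^{1/4}$ lies in the closure of $C^*(b)F(b)^{1/2}$, so $r:=\varphi(b)^{1/4}w$ has entries in $A$.
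Thus $z=b^{1/2}\varphi(b)^{1/4}r$.
In the same way, $\tilde z=b^{1/2}\varphi(b)^{1/4}\tilde r$ for a column $\tilde r$ over $A$.
Then
\[
y=\tilde r^*\varphi(b)^{1/2}b\,r=\tilde r^*\big(\varphi(b)^{1/2}V^*\big)(X\oplus X)\,r.
\]
Since $\varphi(b)^{1/2}V^*$ is a matrix over $A$, this shows that $y\in I$.
\end{proof}

We will mostly apply this result through the following observation.
If $0<s<1$ and $\varepsilon>0$, then $(\varepsilon t)^s/N\geq t$ for small $t$.
Therefore:
\begin{equation}\label{eq:Power}
\text{if } f(t)\leq Ng(t^s/N)\text{ for small $t$ and some $s\in(0,1)$, then } f=o(g).
\end{equation}

\begin{rmk}
\label{rmk:Gap}
Let $I$ be an ideal, and let $K$ be the smallest Dixmier ideal containing~$I$.
By Theorem~\ref{prp:Calkin}, the ideal $K$ consists of the elements $x$ with $\delta_x\preccurlyeq\sum_i\delta_{x_i}$ for finitely many $x_i\in I$.
If $\varphi$ is continuous with $\varphi(0)=0$, then $\delta_{x\varphi(|x|)}=o(\delta_x)$.
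Hence Theorem~\ref{prp:Membership} shows that $x\varphi(|x|)\in I$ for every $x\in K$.
This improves the inclusion $K^{1+\varepsilon}\subseteq I$ from \cite[Theorem~4.4]{GKT23}.

One cannot replace `$o$' by `$\preccurlyeq$' in Theorem~\ref{prp:Membership}.
Indeed, a principal ideal need not contain the adjoint of its generator \cite[Example~3.5]{GKT23}, although $\delta_{x^*}=\delta_x$.
\end{rmk}

%==========================================================================================
\section{Semiprime ideals}
\label{sec:Semiprime}

In this section, we prove the main result.
We first describe the semiprime closure of an arbitrary ideal.
By Lemma~\ref{prp:Estimates}~(2) and induction, we have
\begin{equation}\label{eq:Product}
\delta_{z_1\cdots z_m}(t)\leq\delta_{z_1}(t^{1/m})+\ldots+\delta_{z_m}(t^{1/m})
\end{equation}
for all $z_1,\ldots,z_m\in A$.

\begin{thm}
\label{prp:Nullstellensatz}
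Let $I$ be an ideal in a \ca{} $A$, and let $y\in A$.
Then the following are equivalent:
\begin{enumerate}
\item $y\in\sqrt{I}$.
\item $\delta_y\sqsubseteq\delta_x$ for some $x\in I$.
\item The ideal $J$ generated by $y$ satisfies $J^m\subseteq I$ for some $m$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{We show that~(1) implies~(2).}
Let $R$ be the set of elements satisfying~(2).
Given $x_1,x_2\in I$, the element $x:=x_1^*x_1+x_2^*x_2$ lies in $I$ and satisfies $\delta_{x_i}(t)\leq\delta_x(t^2)$.
Hence
\begin{equation}\label{eq:Directed}
\delta_{x_1}+\delta_{x_2}\sqsubseteq\delta_x.
\end{equation}
Together with Lemma~\ref{prp:Estimates}, this shows that $R$ is an ideal containing $I$.
Let $L$ be an ideal with $L^2\subseteq R$, and let $z\in L$.
Then $|z|^4=(z^*z)^2\in R$.
Since $\delta_z(t)=\delta_{|z|^4}(t^4)$, we get $z\in R$.
Thus $R$ is semiprime, and $\sqrt{I}\subseteq R$.

\medskip

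\emph{We show that~(2) implies~(3).}
Assume that $\delta_y(t)\leq N\delta_x(t^N)$ for small $t$, and set $m:=N+1$.
Let $z_1,\ldots,z_m\in J$.
Then $\delta_{z_i}\preccurlyeq\delta_y$ for each $i$.
By \eqref{eq:Product}, there is $M$ such that
\[
\delta_{z_1\cdots z_m}(t)\leq M\delta_x(t^{N/m}/M)
\]
for small $t$.
Now \eqref{eq:Power} and Theorem~\ref{prp:Membership} give $z_1\cdots z_m\in I$.

\medskip

Finally, (3) implies~(1), since a semiprime ideal that contains a power of $J$ contains $J$.
\end{proof}

In the next result, the equivalence of (1)--(5) is \cite[Theorem~A]{GKT23}.

\begin{thm}
\label{prp:CharSemiprime}
Let $I$ be an ideal in a \ca{} $A$.
Then the following are equivalent:
\begin{enumerate}
\item $I$ is semiprime.
\item $I=I^2$.
\item $I^m=I^n$ for some $m\neq n$.
\item Every element of $I$ is a product of two elements of $I$.
\item $I$ is closed under square roots of positive elements.
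\item If $x\in I$ and $y\in A$ satisfy $\delta_y\sqsubseteq\delta_x$, then $y\in I$.
\item $I=I_S$ for a radical characteristic set $S$.
\end{enumerate}
In particular, semiprime ideals are Dixmier, and $S\mapsto I_S$ is an order isomorphism from the radical characteristic sets onto the semiprime ideals.
\end{thm}
\begin{proof}
By Theorem~\ref{prp:Nullstellensatz}, (1) implies~(6).
Assuming~(6), let $S$ be the set of profiles $f$ with $f\sqsubseteq\delta_x$ for some $x\in I$.
By \eqref{eq:Directed}, this is a radical characteristic set, and $I=I_S$.
This gives~(7).
Since $\delta_{a^{1/2}}(t)=\delta_a(t^2)$, we see that~(7) implies~(5).

To see that~(5) implies~(4), we argue as in \cite{GKT23}.
For $x=v|x|\in I$, we have $|x|^{1/4}=(x^*x)^{1/8}\in I$ and $x=\big(v|x|^{1/2}\cdot|x|^{1/4}\big)|x|^{1/4}$.
It is clear that~(4) implies~(2), and that~(2) implies~(3).

\medskip

\emph{We show that~(3) implies~(1).}
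We may assume that $m<n$.
Then $I^m=I^k$ for all $k\geq m$.
Let $y\in\sqrt{I}$.
By Theorem~\ref{prp:Nullstellensatz}, there is an integer $r\geq1$ with $(y^*y)^r\in I^m$.
Choose $k>\max\{m,2r\}$, and write $(y^*y)^r$ as a sum of $l$ products of $k$ elements of~$I$.
Let $x_1,\ldots,x_{kl}$ be all the factors that occur.
Lemma~\ref{prp:Estimates} and \eqref{eq:Product} give
\[
\delta_y(t)=\delta_{(y^*y)^r}(t^{2r})\leq\sum_j\delta_{x_j}\big(t^{2r/k}/l\big).
\]
By \eqref{eq:Power} and Theorem~\ref{prp:Membership}, we get $y\in I$.
Thus $I=\sqrt{I}$.

The last statement follows from Theorem~\ref{prp:Calkin}.
\end{proof}

\begin{cor}
\label{prp:Spectrum}
Let $A$ and $B$ be \ca{s}.
An isomorphism $\Cu(A)\cong\Cu(B)$ that maps $\Sigma_A$ onto $\Sigma_B$ induces isomorphisms between the lattices of Dixmier ideals and between the lattices of semiprime ideals.
It also induces a homeomorphism between the spaces of prime ideals with the hull-kernel topology.
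\end{cor}
\begin{proof}
The first statement follows from Theorems~\ref{prp:Calkin} and~\ref{prp:CharSemiprime}.
In every ring we have $\sqrt{JK}=\sqrt{J}\cap\sqrt{K}$.
Hence a proper semiprime ideal $P$ is prime if and only if $J\cap K\subseteq P$ implies $J\subseteq P$ or $K\subseteq P$ for all semiprime $J$ and $K$.
The closed sets of primes are the hulls of semiprime ideals.
So the lattice determines the space.
\end{proof}

%==========================================================================================
\section{Quasitraces}
\label{sec:Traces}

In this section, we characterize when numerical distribution functions suffice to describe semiprime ideals; see Theorem~\ref{prp:Tracial}.

\begin{pgr}
\label{pgr:Functionals}
A \emph{functional} is a map $\lambda\colon\Cu(A)\to[0,\infty]$ that preserves zero, addition, order and suprema of increasing sequences.
The functionals are precisely the maps $d_\tau$ for lower semicontinuous $2$-quasitraces $\tau$; see \cite[Theorem~4.4]{ERS11}.
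We use the following case of \cite[Proposition~2.2.6]{Rob13}.
If $s'\ll s$ and $\lambda(s)\leq\lambda(r)$ for all $\lambda$, then $Ms'\leq Nr$ for some $M,N\geq 1$ with $N<2M$.

For a closed ideal $J$, we regard $\Cu(J)$ as a subset of $\Cu(A)$.
An element $w\in\Cu(J)$ is \emph{precompact} if $w\ll w'$ for some $w'\in\Cu(J)$.
Sums of precompact elements are precompact.
\end{pgr}

\begin{dfn}
An ideal $I\subseteq A$ is \emph{determined by quasitraces} if it contains every $y\in A$ for which there are $x\in I$ and $k$ with $\lambda(\delta_y(t))\leq k\lambda(\delta_x(t))$ for all $\lambda$ and all $t>0$.

We say that $A$ has \emph{coarse comparison} if for every closed ideal $J$ and every $k$ there are $N$ and a precompact $w\in\Cu(J)$ such that, for all $a,b\in J_+$,
\[
\lambda([a])\leq k\lambda([b])\text{ for all }\lambda\quad\Longrightarrow\quad[a]\leq N[b]+w.
\]
\end{dfn}

Recall that $A$ has \emph{$m$-comparison} if $s\leq r_0+\ldots+r_m$ in $\Cu(A)$ whenever for each~$j$ there is $n$ with $(n+1)s\leq nr_j$.
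By \ref{pgr:Functionals}, this implies coarse comparison with $N=2k(m+1)$ and $w=0$.
Thus, $\mathcal{Z}$-stable \ca{s} \cite{Ror04} and \ca{s} of finite nuclear dimension \cite{Rob11} have coarse comparison.

\begin{thm}
\label{prp:Tracial}
Let $A$ be a \ca.
Then the following are equivalent:
\begin{enumerate}
\item $A$ has coarse comparison.
\item Every Dixmier ideal of $A$ is determined by quasitraces.
\item Every semiprime ideal of $A$ is determined by quasitraces.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{We show that~(1) implies~(2).}
Let $I$ be Dixmier, let $x\in I$, and assume that $\lambda(\delta_y(t))\leq k\lambda(\delta_x(t))$ for all $\lambda$ and $t$.
Let $J$ be the closed ideal generated by~$x$.
Using the functional that is zero on $\Cu(J)$ and infinite elsewhere, we see that $y\in J$.
Hence $\delta_y(t)\leq N\delta_x(t)+w$ for all $t$, with $N$ and $w$ given by~(1).
Every element of $\Cu(J)$ lies below $\sup_MM\delta_x(1/M)$, so $w\leq M\delta_x(1/M)$ for some $M$.
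It follows that $\delta_y\preccurlyeq\delta_x$, and $y\in I$ by Theorem~\ref{prp:Calkin}.

Since semiprime ideals are Dixmier, (2) implies~(3).

\medskip

\emph{We show that~(3) implies~(1).}
Assume that coarse comparison fails for $J$ and~$k$.
We inductively choose contractions $a_n,b_n\in J_+$ with precompact classes such that, with $w_n:=\sum_{j<n}([a_j]+[b_j])$,
\begin{equation}\label{eq:Bad}
\lambda([a_n])\leq2k\lambda\big(\delta_{b_n}(\tfrac12)\big)\text{ for all }\lambda,\andSep
\delta_{a_n}(\tfrac12)\nleq n[b_n]+nw_n.
\end{equation}

Indeed, there are $a,b\in J_+$ with $\lambda([a])\leq k\lambda([b])$ for all $\lambda$ and $[a]\nleq n[b]+nw_n$.
Choose $\varepsilon>0$ with $\delta_a(2\varepsilon)\nleq n[b]+nw_n$.
By \ref{pgr:Functionals}, we have $M\delta_a(\varepsilon/2)\leq Nk[b]$ with $N<2M$.
Hence $M\delta_a(\varepsilon)\leq Nk\delta_b(2\eta)$ for some $\eta>0$.
With $\psi(s):=\min\{1,(s-1)_+\}$, the elements $a_n:=\psi(a/\varepsilon)$ and $b_n:=\psi(b/\eta)$ satisfy \eqref{eq:Bad}.

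Set $t_1:=1/8$ and $t_{n+1}:=t_n^n/8$.
Define $y_0:=0$ and
\[
y_n:=\sum_{j\leq n}t_ja_j,\andSep x_n:=\sum_{j\leq n}t_j(b_j+y_{j-1}).
\]
These sequences converge to elements $y$ and $x$ with
\[
\|y\|<\tfrac12,\quad\|y-y_n\|\leq2t_{n+1},\andSep\|x-x_n\|\leq t_n^n.
\]
Let $I$ be the semiprime ideal generated by $x$.

Let $0<t<\frac12$, and choose $n$ with $4t_{n+1}\leq t<4t_n$.
By Lemma~\ref{prp:Estimates},
\[
\delta_y(t)\leq\delta_{y_n}(t/2)\leq[a_n]+\delta_{y_{n-1}}(t/2).
\]
Since $x\geq t_nb_n$ and $x\geq t_ny_{n-1}$, both $\delta_{b_n}(\frac12)$ and $\delta_{y_{n-1}}(t/2)$ lie below $\delta_x(t^2/8)$.
Thus
\[
\lambda(\delta_y(t))\leq(2k+1)\lambda\big(\delta_{(8x)^{1/2}}(t)\big)
\]
for all $\lambda$.
This also holds for $t\geq\frac12$, where $\delta_y$ vanishes.
Since $(8x)^{1/2}\in I$, condition~(3) gives $y\in I$.

By Theorems~\ref{prp:Nullstellensatz} and~\ref{prp:Membership}, there is $N$ with $\delta_y(t)\leq N\delta_x(t^N)$ for small $t$.
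For large $n$, we obtain
\[
\delta_{a_n}(\tfrac12)\leq\delta_y(t_n/2)\leq N\delta_x(t_n^n)\leq N[x_n]\leq N[b_n]+Nw_n,
\]
which contradicts \eqref{eq:Bad}.
\end{proof}

\begin{exa}
\label{exa:Bundles}
We use the Euler class obstruction familiar from \cite{Vil98}.
Let $A$ be the $c_0$-sum of the algebras $C(\CC P^m,M_{m+1})$ for $m\geq1$.
In the $m$-th summand, let $p_m$ be a constant projection of rank one, and let $q_m$ be the tautological one.
For dimension reasons, $n[p_m]\leq(n+m)[q_m]$ and $n[q_m]\leq(n+m)[p_m]$ for all $n$.
Thus $x:=(q_m/m)_m$ and $y:=(p_m/m)_m$ satisfy $\lambda\circ\delta_x=\lambda\circ\delta_y$ for every $\lambda$.

However, $[p_m]\nleq N[q_m]$ for $N\leq m$, because the sum of $N$ tautological bundles has nonzero Euler class.
Hence $\delta_y\not\sqsubseteq\delta_x$.
By Theorem~\ref{prp:Nullstellensatz}, some prime ideal of $A$ contains $x$ but not $y$.
\end{exa}

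%==========================================================================================
\section{Maximal ideals and chains of prime ideals}
\label{sec:Applications}

In this section, we apply the classification to maximal ideals and to unions of prime ideals.
We begin with a substitute for cancellation that holds in every Cuntz semigroup.
It relies on almost algebraic order \cite[Lemma~7.2]{RorWin10}: if $s'\ll s\leq r$ in $\Cu(A)$, then there is $c$ with $s'+c\leq r\leq s+c$.

\begin{lma}
\label{prp:Cancellation}
Let $m\leq l$, and let $y,u_m,\ldots,u_l,z_m,\ldots,z_l\in\Cu(A)$ satisfy
\[
u_n+z_{n+1}\ll u_{n+1}\leq z_n+y\quad\text{for }m\leq n<l.
\]
Then $z_l\leq z_m+2y$.
\end{lma}
\begin{proof}
We construct $c_m,\ldots,c_l$ such that
\[
y\leq u_n+c_n,\andSep y+z_n+c_n\leq z_m+2y.
\]
Set $c_m:=y$.
Given $c_n$, choose $c_{n+1}$ with
\[
u_n+z_{n+1}+c_{n+1}\leq z_n+y\leq u_{n+1}+c_{n+1}.
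\]
Then the first condition holds for $n+1$.
The second follows from
\[
y+z_{n+1}+c_{n+1}\leq u_n+c_n+z_{n+1}+c_{n+1}\leq y+z_n+c_n.\qedhere
\]
\end{proof}

\begin{thm}
\label{prp:Maximal}
Let $A$ be a \ca{} whose scale is closed under addition, for example a stable \ca.
Then every maximal ideal of $A$ is closed.
In particular, a simple, stable \ca{} that is not algebraically simple has no maximal ideals.
\end{thm}
\begin{proof}
Assume that $I$ is a maximal ideal that is not closed.
Then $I$ is dense.
Since $A=A^2$, it is also prime \cite[Proposition~5.16]{GKT23}, and hence Dixmier.

Choose $a\in A\setminus I$, and set $u_n:=n^2\delta_a(4^{-n})$.
The associated step function $f$ is a profile, since $u_n\in\Sigma_A$.
By Proposition~\ref{prp:Realization}, there is $b\in A$ with $f\preccurlyeq\delta_b$.
By maximality, $b$ is the sum of an element $x\in I$ and an element of the ideal generated by $a$.
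Hence there is $N$ with
\[
f(t)\leq N\delta_a(t/N)+N\delta_x(t/N)\quad\text{for all }t>0.
\]

Set $t_n:=2^{-n-1}/N$ and $z_n:=N\delta_a(t_n)$.
Evaluating at $t=2^{-n-1}$, we get
\[
u_{n+1}\leq z_n+N\delta_x(t_l)\quad\text{for }n\leq l.
\]
For $n\geq N$, we have $4^{-n-1}<t_{n+1}$ and $n^2+N\leq(n+1)^2$, and therefore $u_n+z_{n+1}\ll u_{n+1}$.
Lemma~\ref{prp:Cancellation} gives
\[
\delta_a(t_l)\leq z_l\leq N\delta_a(t_N)+2N\delta_x(t_l)\quad\text{for all }l>N.
\]

By density, there is $x'\in I$ with $\|a-x'\|\leq t_{N+1}$.
Then $\delta_a(t_N)\leq\delta_{x'}(t_{N+1})\leq\delta_{x'}(t_l)$ for $l>N$.
Since $t_{l+1}=t_l/2$, it follows that $\delta_a\preccurlyeq\delta_x+\delta_{x'}$.
Theorem~\ref{prp:Calkin} now gives $a\in I$, a contradiction.
\end{proof}

We turn to chains of prime ideals; see \cite{GRV16} for the corresponding problem in ring theory.
Recall that a proper ideal $P$ is prime if and only if $aAb\subseteq P$ implies $a\in P$ or $b\in P$.

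\begin{exa}
\label{exa:Chain}
Let $A$ be the AF-algebra of sequences in $M_2(\CC)$ that converge to a diagonal matrix, and let $J$ be the ideal of null sequences.
Since $A/J\cong\CC^2$, the ideal $J$ is not prime.
Fix a free ultrafilter $\omega$ on the positive integers.
For each null sequence $g=(g_n)_n$ in $(0,1)$, consider the ideal
\[
P_g:=\big\{a\in A:\{n:\|a_n\|\leq g_n^k\}\in\omega\text{ for every }k\big\}\subseteq J.
\]
These ideals form a chain, because any two sequences are comparable on a set in $\omega$.
Their union is $J$: given $a\in J$, set $r_n:=\max\{\|a_n\|,1/n\}$ and $g_n:=1/\log(e+1/r_n)$ to get $a\in P_g$.

Each $P_g$ is prime.
Indeed, if $a,b\notin P_g$, then there is $k$ with $\|a_n\|,\|b_n\|>g_n^k$ on a set in $\omega$.
Choose unitaries $v_n$ with $\|a_nv_nb_n\|=\|a_n\|\|b_n\|$.
Then $z:=(g_nv_n)_n$ lies in $A$, and $azb\notin P_g$.
\end{exa}

In the next proof, we use that $\Cu(A)$ has Riesz interpolation if $A$ has stable rank one \cite[Section~3]{APRT22}.
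This means that if finitely many elements lie below two given ones, then a single element lies in between.

\begin{prp}
\label{prp:Sequences}
Let $A$ be a \ca{} of stable rank one, and let $P_1\subseteq P_2\subseteq\ldots$ be prime ideals.
Then $P:=\bigcup_nP_n$ is prime.
\end{prp}
\begin{proof}
The ideal $P$ is closed under square roots of positive elements, and hence semiprime.
It is proper: if $e_n\notin P_n$ are contractions, then $e:=\sum_n2^{-n}e_n^*e_n$ satisfies $\delta_{e_n}\sqsubseteq\delta_e$ for all $n$, so $e\notin P$.

Assume that there are contractions $a,b\notin P$ with $aAb\subseteq P$.
Choose contractions $z_n$ with $c_n:=az_nb\notin P_n$.
Then $\delta_{c_n}\leq\delta_a$ and $\delta_{c_n}\leq\delta_b$.
By interpolation, we inductively find $r_1\leq r_2\leq\ldots$ such that
\[
\delta_{c_n}(2^{-k-1})\leq r_k\leq\delta_a(2^{-k-1}),\ \delta_b(2^{-k-1})\quad\text{for }n\leq k.
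\]
We can then choose $s_1\ll s_2\ll\ldots$ with $\delta_{c_n}(2^{-k})\leq s_k\ll r_k$ for $n\leq k$.
The associated step function is a profile.
Proposition~\ref{prp:Realization} gives $c\in A$ such that
\[
\delta_c\preccurlyeq\delta_a,\quad\delta_c\preccurlyeq\delta_b,\andSep\delta_{c_n}\preccurlyeq\delta_c\ \text{ for all }n.
\]

Every prime ideal containing $P$ contains $a$ or $b$, and therefore contains $c$ by Theorem~\ref{prp:CharSemiprime}.
Since $P$ is semiprime, we get $c\in P$.
Thus $c\in P_n$ for some $n$, and then $c_n\in P_n$, a contradiction.
\end{proof}

%==========================================================================================
\end{document}
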